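\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of well-posedness for the INLS]
{A short proof of well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Kim, Lee and Seo on the well-posedness of
$i\partial_tu+\Delta u=\lambda|x|^{-\alpha}|u|^\beta u$ in $L^2$ and $H^s$, up to and including the critical power $\beta=\frac{4-2\alpha}{d-2s}$.
Everything is deduced from one bound for a free wave of unit frequency on a ball, which follows from the dispersive estimate and integration by parts.
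No Strichartz or smoothing estimate is quoted, and we use no Lorentz spaces, interpolation of weighted spaces, weighted Sobolev inequalities or fractional calculus.
A single contraction argument covers all the exponents of the original theorems, and it extends their range from $0\le s<1/3$ to $0\le s<1/2$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the initial value problem
\begin{equation}\label{INLS}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=\lambda|x|^{-\alpha}|u|^\beta u,\quad (x,t)\in\R^d\times\R,\\
&u(x,0)=u_0(x),
\end{aligned}
\right.
\end{equation}
with $d\ge3$, $0<\alpha<2$, $\beta>0$ and $\lambda=\pm1$.
This is the inhomogeneous nonlinear Schr\"odinger equation (INLS), a model for light beams in media whose nonlinear response varies in space (\cite{B}).
The dilations $u\mapsto\mu^{(2-\alpha)/\beta}u(\mu x,\mu^2t)$ map solutions to solutions, and they preserve the $\dot H^s$ norm of the data exactly when
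\begin{equation*}
\theta:=1-\frac\alpha2-\frac{\beta(d-2s)}4
\end{equation*}
vanishes. The problem is \textit{critical} in $H^s$ if $\theta=0$ and \textit{subcritical} if $\theta>0$.

We first recall what is known.
Subcritical well-posedness goes back to Genoud and Stuart \cite{GS} in $H^1$ and to Guzm\'an \cite{Gu} in $L^2$.
The critical case was reached by Kim, Lee and Seo \cite{KLS}, for $0\le s<1/3$, by working in weighted Lebesgue spaces.
Aloui and Tayachi \cite{AT} and An and Kim \cite{AK,AK2} then treated it in Lorentz spaces.
Campos, Correia and Farah \cite{CCF} obtained a much larger range of parameters in ordinary Sobolev spaces, and Inada \cite{I} has recently allowed more general coefficients.
For $s>0$ these later proofs depend on fractional Leibniz and chain rules.
For $s=0$ the argument of \cite{AK} is short, but it interpolates Lorentz spaces and omits the time exponent $q=2$, which is allowed in \cite{KLS}. In the Lorentz setting that exponent is supplied by the endpoint theorem of Keel and Tao \cite{KT}.

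Our aim is to prove the theorems of \cite{KLS}, for all their exponents, by elementary means.
For an interval $I$, let $X(I)=L^q(I;L^r(|x|^{-r\gamma}))$ be the Banach space with norm
$$\|u\|_{X(I)}=\big\||x|^{-\gamma}u\big\|_{L^q_t(I;L^r_x)}.$$
A solution of \eqref{INLS} will mean a solution of the integral equation
\begin{equation}\label{Duh}
u(t)=e^{it\Delta}u_0-i\lambda\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau,\qquad F(u)=|x|^{-\alpha}|u|^\beta u,
\end{equation}
where the integral is defined by testing against Schwartz functions.

\begin{thm}\label{Thm}
Let $d\ge3$, $0\le s<1/2$, $0<\alpha<2$ and $0<\beta\le(4-2\alpha)/(d-2s)$. Suppose that
\begin{gather}
s<\gamma<\frac{\alpha-s}{\beta+1},\label{c1}\\
\frac2q=d\Big(\frac12-\frac1r\Big)+\gamma-s,\qquad\frac{\gamma-s}2<\frac1q\le\frac12,\label{c2}\\
\frac1{2(\beta+1)}<\frac1r<\frac{d-2s-2(\alpha-1)}{2d(\beta+1)}+\frac\gamma d.\label{c3}
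\end{gather}
Then for each $u_0\in H^s$ there is $T>0$ such that \eqref{INLS} has exactly one solution in
$C([0,T];H^s)\cap X([0,T])$.
The same $T$ works on a neighborhood of $u_0$ in $H^s$, and there the map from the data to the solution is Lipschitz.
If $\theta>0$, one can take $T\sim\|u_0\|_{\dot H^s}^{-\beta/\theta}$.
\end{thm}

The proof also gives the following global statements.

\begin{cor}\label{Cor}
Keep the assumptions of Theorem \ref{Thm}.
\begin{itemize}
\item[(i)] If $\theta=0$ and $\|u_0\|_{\dot H^s}$ is small, then $u\in C([0,\infty);H^s)\cap X([0,\infty))$, and there is $\varphi\in\dot H^s$ with $\|u(t)-e^{it\Delta}\varphi\|_{\dot H^s}\to0$ as $t\to\infty$.
\item[(ii)] If $s=0$, then $\|u(t)\|_{L^2}$ is constant. If moreover $\theta>0$, then $u$ is global and belongs to $X([0,T])$ for every finite $T$.
\end{itemize}
\end{cor}

\begin{rem}
The case $s=0$ of Theorem \ref{Thm} is \cite[Theorem 1.1]{KLS}.
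The case $s>0$ contains \cite[Theorem 1.3]{KLS}, which assumes \eqref{c1}--\eqref{c3} together with $s<1/3$, $\gamma>3s$ and further bounds on $\alpha,\beta,\gamma,r$.
Corollary \ref{Cor} with $s=0$ corresponds to \cite[Corollary 1.2]{KLS}.
There the subcritical solution is said to lie in $X([0,\infty))$. This has to be read locally in time, since the focusing equation has standing waves (\cite{GS}).
\end{rem}

The linear input is a family of weighted Strichartz estimates. For $\sigma\in\R$, we call $(q,r,\gamma)$ \textit{$\sigma$-admissible} if
\begin{equation*}
2\le q,r<\infty,\qquad|\sigma|<\gamma<\frac dr,\qquad\frac2q=d\Big(\frac12-\frac1r\Big)+\gamma-\sigma.
\end{equation*}

\begin{prop}\label{Prop}
If $(q,r,\gamma)$ is $\sigma$-admissible, then
\begin{equation}\label{T}
\big\||x|^{-\gamma}e^{it\Delta}f\big\|_{L^q_t(\R;L^r_x)}\lesssim\|f\|_{\dot H^\sigma}.
\end{equation}
If $(\tilde q,\tilde r,\tilde\gamma)$ is $(-\sigma)$-admissible, then for every interval $I$
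\begin{equation}\label{T*}
\bigg\|\int_Ie^{-i\tau\Delta}G(\tau)\,d\tau\bigg\|_{\dot H^\sigma}\lesssim\big\||x|^{\tilde\gamma}G\big\|_{L^{\tilde q'}_t(I;L^{\tilde r'}_x)}.
\end{equation}
If both assumptions hold and $q>\tilde q'$, then for $I=[0,T]$
\begin{equation}\label{TT*}
\bigg\||x|^{-\gamma}\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau\bigg\|_{L^q_t(I;L^r_x)}\lesssim\big\||x|^{\tilde\gamma}G\big\|_{L^{\tilde q'}_t(I;L^{\tilde r'}_x)}.
\end{equation}
The constants do not depend on $I$.
\end{prop}

We claim no novelty for these inequalities; see \cite[Proposition 1.5]{KLS} and, for sharp ranges, \cite{KLS2}.
The space $X$, the H\"older exponents for $F(u)$, and the idea of letting the smoothing estimate \eqref{T*} replace fractional calculus are also due to \cite{KLS}.
The simplification lies in two places.

First, \cite{KLS} derives \eqref{T} by complex interpolation of weighted mixed-norm spaces, between the Strichartz estimates, endpoint included (\cite{KT}), and the smoothing estimates of Kato and Yajima \cite{KY} and Sugimoto \cite{Su}.
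We prove \eqref{T} directly.
For a wave of frequency $N$ in the region $|x|\sim R$, the estimate holds with a gain of a power of $\min\{NR,(NR)^{-1}\}$, so the pieces can simply be added.
Neither the endpoint $q=2$ nor the sign of $\sigma$ needs separate attention.

Second, for $s>0$ the longest part of \cite{KLS} is a bound for $|\nabla|^{-s}F(u)$, which uses the Stein--Weiss inequality \cite{SW} and a second system of exponents.
This step can be dropped. One and the same spatial norm of $F(u)$ controls the Duhamel term in both $L^2$ and $\dot H^s$, and only the time exponent changes.

The individual devices below are classical.
We use the $TT^*$ method (see \cite{GV}) and the fact, familiar from local smoothing (\cite{CS,Sj,V}), that a wave of unit frequency leaves a ball of radius $R\ge1$ in time $O(R)$.
The bisection that gives \eqref{TT*} is the argument of Christ and Kiselev \cite{CK}, and the critical fixed point follows the scheme of Cazenave and Weissler \cite{CW}.
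Apart from Plancherel's theorem and the inequalities of H\"older, Minkowski and Young, the only estimate that we quote is
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^r}\lesssim|t|^{-\delta}\|f\|_{L^{r'}},\qquad\delta=d\Big(\frac12-\frac1r\Big),\quad2\le r\le\infty.
\end{equation}

\medskip

\noindent\textit{Outline of paper.}
Section \ref{sec2} contains the proof of Proposition \ref{Prop}, and Section \ref{sec3} the estimate for the nonlinearity.
Theorem \ref{Thm} and Corollary \ref{Cor} are proved in Section \ref{sec4}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and the exponents.
The letter $\delta$ always has the meaning given in \eqref{disp}, $B_R$ is the ball $\{|x|\le R\}$, and $\langle\cdot,\cdot\rangle$ is the $L^2_x$ pairing.

\section{Proof of Proposition \ref{Prop}}\label{sec2}
We begin with one frequency and one ball.

\begin{lem}\label{ball}
Let $2\le q,r<\infty$ and $\delta<2/q$. If $\hat f$ is supported in $\{1\le|\xi|\le2\}$, then
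$$\|e^{it\Delta}f\|_{L^q_t(\R;L^r(B_R))}\lesssim\|f\|_{L^2}\times
\begin{cases}R^{d/r},&0<R\le1,\\ R^{1/q-\delta/2},&R\ge1.\end{cases}$$
\end{lem}

\begin{proof}
Fix a real $\phi\in C_c^\infty(\{1/2<|\xi|<4\})$ equal to $1$ on $\{1\le|\xi|\le2\}$, so that $f=\phi(D)f$.
Let $k(t)$ be the norm of $e^{it\Delta}\phi(D)^2$ as an operator from $L^{r'}(B_R)$ to $L^r(B_R)$.
For a test function $G$ supported in $B_R\times\R$, expanding the square and using Young's inequality in time gives
\begin{align*}
\bigg\|\phi(D)\int e^{-i\tau\Delta}G(\tau)\,d\tau\bigg\|_{L^2}^2
&\le\iint k(t-\tau)\|G(\tau)\|_{L^{r'}}\|G(t)\|_{L^{r'}}\,d\tau\,dt\\
&\le\|k\|_{L^{q/2}}\|G\|_{L^{q'}_tL^{r'}_x}^2.
\end{align*}
By duality, the norm to be estimated is therefore at most $\|k\|_{L^{q/2}}^{1/2}\|f\|_{L^2}$.

The operator $e^{it\Delta}\phi(D)^2$ is convolution with
$$K_t(z)=(2\pi)^{-d}\int e^{i(z\cdot\xi-t|\xi|^2)}\phi(\xi)^2\,d\xi,$$
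and $|K_t(z)|\lesssim1$.
If $|z|\le2R$ and $|t|\ge4R$, the gradient of the phase satisfies $|z-2t\xi|\ge|t|/2$ on the support of $\phi$. Integration by parts then gives $|K_t(z)|\lesssim(1+|t|)^{-d-2}$, and by H\"older's inequality on $B_R$,
\begin{equation}\label{k}
k(t)\lesssim R^{2d/r}(1+|t|)^{-d-2}\qquad\text{for }|t|\ge4R.
\end{equation}
If $R\le1$, the trivial bound on $K_t$ extends \eqref{k} to all $t$, so $\|k\|_{L^{q/2}}\lesssim R^{2d/r}$.
If $R\ge1$, we use for $|t|\le4R$ the bound $k(t)\lesssim|t|^{-\delta}$, which follows from \eqref{disp} because $\phi(D)$ is convolution with an $L^1$ function. Since $\delta<2/q$ and $q,r\ge2$, we get
\[
\|k\|_{L^{q/2}}\lesssim R^{2/q-\delta}+R^{2d/r+2/q-d-2}\lesssim R^{2/q-\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{T} and \eqref{T*}}
Admissibility implies $|\sigma|<d/2$. Hence $\dot H^\sigma$ is a Hilbert space of tempered distributions, dual to $\dot H^{-\sigma}$, and by density we may assume that $\hat f\in C_c^\infty(\R^d\setminus\{0\})$.
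Let $N$ and $R$ run over $2^{\mathbb Z}$, and write $f=\sum_Nf_N$, where $\hat f_N$ is the restriction of $\hat f$ to $\{N\le|\xi|<2N\}$.

Since $2/q-\delta=\gamma-\sigma>0$, Lemma \ref{ball} applies to $f_N(\cdot/N)$ on the ball $B_{NR}$.
Undoing the dilation produces the factor $N^{\delta-2/q}=N^{\sigma-\gamma}$, and we find
\begin{equation*}
R^{-\gamma}\|e^{it\Delta}f_N\|_{L^q_tL^r(B_R)}\lesssim\omega(NR)\,N^\sigma\|f_N\|_{L^2},\qquad
\omega(\rho)=\begin{cases}\rho^{d/r-\gamma},&\rho\le1,\\ \rho^{-(\gamma+\sigma)/2},&\rho\ge1.\end{cases}
\end{equation*}
As $-\sigma<\gamma<d/r$, the sum of $\omega$ over $2^{\mathbb Z}$ is finite.
Now split $\R^d$ into the shells $B_R\setminus B_{R/2}$, and use $\ell^2\subset\ell^r$ and the triangle inequality in $L^{q/2}_t$. This gives the first line of
\begin{align*}
\big\||x|^{-\gamma}e^{it\Delta}f\big\|_{L^q_tL^r_x}^2
&\lesssim\sum_RR^{-2\gamma}\|e^{it\Delta}f\|_{L^q_tL^r(B_R)}^2\\
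&\lesssim\sum_R\Big(\sum_N\omega(NR)N^\sigma\|f_N\|_{L^2}\Big)^2
\lesssim\sum_NN^{2\sigma}\|f_N\|_{L^2}^2,
\end{align*}
and the last step is Young's inequality $\ell^1*\ell^2\subset\ell^2$. This proves \eqref{T}.
The estimate \eqref{T*} is the dual of \eqref{T} for the exponents $\tilde q,\tilde r,\tilde\gamma$ and $-\sigma$.

\subsection{Proof of \eqref{TT*}}\label{bisect}
Put $m=\tilde q'$, $h(\tau)=\||x|^{\tilde\gamma}G(\tau)\|_{L^{\tilde r'}}$ and $g(t)=\int_0^te^{-i\tau\Delta}G(\tau)\,d\tau$, and normalize $\int_Ih^m=1$.
By repeated bisection, divide $I$ at stage $n$ into $2^n$ intervals, on each of which $\int h^m=2^{-n}$.
Let $g_n$ be the step function that on each of these intervals equals the value of $g$ at the left endpoint.
Then $g_0=0$, and \eqref{T*} gives $\|g_n(t)-g(t)\|_{\dot H^\sigma}\lesssim2^{-n/m}$ on $I$.

On each of the $2^{n+1}$ intervals of stage $n+1$, the difference $g_{n+1}-g_n$ is thus a fixed element of $\dot H^\sigma$ of norm $\lesssim2^{-n/m}$.
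Applying \eqref{T} on each interval and adding $q$-th powers, we obtain
$$\big\||x|^{-\gamma}e^{it\Delta}(g_{n+1}-g_n)(t)\big\|_{L^q_t(I;L^r_x)}\lesssim2^{n/q-n/m}.$$
This is summable because $q>m$. So $e^{it\Delta}g_n(t)$ converges in the weighted norm to a function of norm $\lesssim1$.
It also converges to $e^{it\Delta}g(t)$ in the sense of distributions, and \eqref{TT*} follows.\qed

\section{Nonlinear estimates}\label{sec3}
From now on the assumptions of Theorem \ref{Thm} are in force. For $\sigma\in\{0,s\}$, define
$$\tilde\gamma=\alpha-(\beta+1)\gamma,\qquad\frac1{\tilde r'}=\frac{\beta+1}r,\qquad
\tilde\delta=d\Big(\frac12-\frac1{\tilde r}\Big),\qquad\frac2{\tilde q_\sigma}=\tilde\delta+\tilde\gamma+\sigma.$$
Then $\tilde\delta=d\beta/2-(\beta+1)\delta$. The upper bound in \eqref{c1} and the two bounds in \eqref{c3} say precisely that
\begin{equation}\label{tilde}
\tilde\gamma>s,\qquad\tilde\delta>0,\qquad\tilde\delta+\tilde\gamma+s<1.
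\end{equation}

\begin{lem}\label{NL}
The triple $(q,r,\gamma)$ is $s$-admissible.
For $\sigma\in\{0,s\}$, the triple $(\tilde q_\sigma,\tilde r,\tilde\gamma)$ is $(-\sigma)$-admissible, $\tilde q_\sigma'<2\le q$, and on every bounded interval $I$
\begin{multline}\label{F}
\big\||x|^{\tilde\gamma}(F(u)-F(v))\big\|_{L^{\tilde q_\sigma'}_t(I;L^{\tilde r'}_x)}\\
\lesssim|I|^{\theta+(s-\sigma)/2}\big(\|u\|_{X(I)}^\beta+\|v\|_{X(I)}^\beta\big)\|u-v\|_{X(I)}.
\end{multline}
\end{lem}

\begin{proof}
By \eqref{c1} and \eqref{c2} we have $\gamma>s$, $2\le q<\infty$, $r>2$ and $d/r-\gamma=d/2-s-2/q>0$.
By \eqref{tilde} we have $\tilde\gamma>\sigma$, $2<\tilde q_\sigma<\infty$, $1/\tilde r<1/2$ and $d/\tilde r-\tilde\gamma=d/2-\tilde\delta-\tilde\gamma>0$.
This proves the assertions about the exponents.

With $U=|x|^{-\gamma}u$ and $V=|x|^{-\gamma}v$,
$$|x|^{\tilde\gamma}|F(u)-F(v)|=\big||U|^\beta U-|V|^\beta V\big|\lesssim(|U|^\beta+|V|^\beta)|U-V|.$$
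So \eqref{F} is H\"older's inequality, since $1/\tilde r'=(\beta+1)/r$ and
\[
\frac1{\tilde q_\sigma'}-\frac{\beta+1}q=1-\frac12\Big(\frac{d\beta}2+\alpha+\sigma-(\beta+1)s\Big)=\theta+\frac{s-\sigma}2\ge0.\qedhere
\]
\end{proof}

\begin{rem}
Exponents satisfying \eqref{c1}--\eqref{c3} exist if and only if $A:=\alpha-s(\beta+2)$ is positive. Necessity is clear from \eqref{c1}.
Conversely, put $\kappa=1/(\beta+2-2s)$ and choose $(\gamma-s,\delta)=\kappa(A,d\beta/2)$.
Then $(\tilde\gamma-s,\tilde\delta)=(1-2s)\kappa(A,d\beta/2)$ and $2/q=\kappa(A+d\beta/2)\le\kappa(2-2s)<1$, which give \eqref{c2} and \eqref{tilde}.
\end{rem}

\section{The well-posedness in $L^2$ and $H^s$}\label{sec4}

\subsection{Proof of Theorem \ref{Thm}}
Let $I=[0,T]$ and $X=X(I)$, and let $\Phi(u)$ denote the right-hand side of \eqref{Duh}.
By \eqref{TT*} and \eqref{F} with $\sigma=s$, there is $C_0$, independent of $T$, such that
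\begin{equation}\label{Phi}
\|\Phi(u)-\Phi(v)\|_X\le C_0T^\theta\big(\|u\|_X^\beta+\|v\|_X^\beta\big)\|u-v\|_X.
\end{equation}
By \eqref{T*} and \eqref{F}, used once with $\sigma=s$ and once with $\sigma=0$, every subinterval $J\subset I$ satisfies
\begin{equation}\label{Hs}
\bigg\|\int_Je^{-i\tau\Delta}(F(u)-F(v))\,d\tau\bigg\|_{H^s}\le C_T\big(\|u\|_{X(J)}^\beta+\|v\|_{X(J)}^\beta\big)\|u-v\|_{X(J)}.
\end{equation}
Since $q<\infty$, we have $\|u\|_{X(J)}\to0$ as $|J|\to0$. Taking $v=0$ in \eqref{Hs} therefore shows that $\Phi(u)\in C(I;H^s)$ whenever $u\in X$.

\smallskip
\textit{Existence.} Set $M=(4C_0T^\theta)^{-1/\beta}$ and choose $T$ so that
\begin{equation}\label{small}
\|e^{it\Delta}u_0\|_{X([0,T])}<M/2.
\end{equation}
This is possible because, as $T\downarrow0$, the left side tends to zero by \eqref{T}, while $M$ does not decrease.
If $\theta>0$, then \eqref{T} allows the choice $T\sim\|u_0\|_{\dot H^s}^{-\beta/\theta}$.
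On the closed ball of radius $M$ in $X$, the map $\Phi$ has Lipschitz constant at most $1/2$ by \eqref{Phi}, and $\|\Phi(0)\|_X<M/2$.
Hence $\Phi$ maps the ball into itself and has a fixed point $u=\Phi(u)\in C(I;H^s)\cap X$.

\smallskip
\textit{Uniqueness.} Let $u,v$ be any two solutions in $C(I;H^s)\cap X$ with the same data, and let $[0,t_0]$ be the largest interval on which they agree.
If $t_0<T$, then \eqref{Phi}, translated to $J=[t_0,t_0+\varepsilon]$, gives
$$\|u-v\|_{X(J)}\le C_0\varepsilon^\theta\big(\|u\|_{X(J)}^\beta+\|v\|_{X(J)}^\beta\big)\|u-v\|_{X(J)}.$$
For small $\varepsilon$ this forces $u=v$ on $J$, a contradiction.

\smallskip
\textit{Dependence on the data.} By \eqref{T}, the condition \eqref{small} defines an open subset of $H^s$.
If $u_0,v_0$ lie in this set, the corresponding solutions satisfy
$$\|u-v\|_X\le C\|u_0-v_0\|_{\dot H^s}+\tfrac12\|u-v\|_X.$$
Absorbing the last term and then using \eqref{Hs}, we conclude that
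$$\sup_{t\in I}\|u(t)-v(t)\|_{H^s}+\|u-v\|_X\le C_T'\|u_0-v_0\|_{H^s}.$$
This completes the proof.\qed

\subsection{Proof of Corollary \ref{Cor}}
(i) If $\theta=0$, then $M$ does not depend on $T$, and \eqref{small} holds for all $T$ once $\|u_0\|_{\dot H^s}$ is small.
By uniqueness the local solutions form a global one, with $\|u\|_{X([0,\infty))}\le M$.
By \eqref{T*} and \eqref{F} with $\sigma=s$,
$$\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{\dot H^s}\lesssim\|u\|_{X([t',t])}^{\beta+1}\to0\qquad\text{as }t>t'\to\infty,$$
so $\varphi=\lim_{t\to\infty}e^{-it\Delta}u(t)$ exists in $\dot H^s$.

(ii) As in Ozawa \cite{O}, we read the conservation law off the integral equation.
Apply the construction of Section \ref{bisect} to $G=F(u)$, with $\sigma=0$ and both triples equal to $(\tilde q_0,\tilde r,\tilde\gamma)$. This is allowed because $m=\tilde q_0'<2<\tilde q_0$.
Put $w=u_0-i\lambda g=e^{-it\Delta}u$ and $w_n=u_0-i\lambda g_n$.
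Summing the identity
$$\|w(b)\|_{L^2}^2-\|w(a)\|_{L^2}^2=2\operatorname{Re}\langle w(b)-w(a),w(a)\rangle+\|w(b)-w(a)\|_{L^2}^2$$
over the intervals $[a,b]$ of stage $n$ yields
$$\|u(T)\|_{L^2}^2-\|u_0\|_{L^2}^2=2\lambda\operatorname{Im}\int_0^T\langle F(u),e^{it\Delta}w_n\rangle\,dt+O(2^{n-2n/m}).$$
As $n\to\infty$ the error vanishes, and $|x|^{-\tilde\gamma}e^{it\Delta}w_n\to|x|^{-\tilde\gamma}u$ in $L^{\tilde q_0}_tL^{\tilde r}_x$.
By \eqref{F}, the integral tends to $\int_0^T\langle F(u),u\rangle\,dt$, which is real.
Thus $\|u(T)\|_{L^2}=\|u_0\|_{L^2}$, and the same holds at every earlier time.
If $\theta>0$, the existence time depends only on this norm, so Theorem \ref{Thm} can be iterated indefinitely.\qed

\end{document}
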